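\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vt}{\mathsf{t}}
\newcommand{\vm}{\mathsf{m}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\Aut}{\mathrm{Aut}^+}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSU}{\mathrm{PSU}}
\DeclareMathOperator{\Tr}{Tr}
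\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title{Quantum $\mathrm{PSU}(3)$ groups and quantum group actions on $M_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the primitive actions of compact quantum groups on $M_3$ whose invariant state has three distinct eigenvalues. Apart from Wang's quantum automorphism group, only $\SO_q(3)$ and the cocycle twists of $\PSU_q(3)$ occur. Nothing is assumed about fusion rules, amenability or the degree of the defining relations. It follows that these $q$-deformations are maximal subgroups of the quantum automorphism group, and that for almost every state the quantum automorphism group has no proper ergodic subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Quantum symmetries of $M_2$ are well understood. So{\l}tan \cite{soltan} identified Wang's quantum automorphism group \cite{wang} of a faithful state on $M_2$ with the quantum group $\SO_q(3)$, and used this to describe all actions on $M_2$. By Podle\'s's list of subgroups \cite{podles}, a faithful ergodic action on $M_2$ with non-tracial invariant state is therefore the action of $\SO_q(3)$. Here we treat $M_3$.

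Some irreducibility assumption is necessary, because the dual of any group with two generators acts faithfully on $M_3$. An ergodic action determines a subfactor planar algebra \cite{planar}, in our case of index greater than $9$, while the classification by index stops at $5\frac14$ \cite{AMP}. Accordingly, the known results on all subgroups of a quantum automorphism group concern algebras of dimension at most five \cite{podles,BB,homog}. Three-dimensional matrix quantum groups have been classified when the fusion rules \cite{ohn,NY} or the form of the relations \cite{kula} are prescribed, and quantum $\mathrm{SU}(N)$ has been characterized by prescribed skein relations \cite{JLR}.

Without such hypotheses, a proper subgroup might have the same intertwiners as the whole quantum group up to a very high tensor power. This is Jones's question about supertransitivity \cite[Question 3.2.3]{jones}. It is also the main difficulty in the maximality problems for free quantum groups, see \cite{BBCC,mccarthy}. We overcome it for $M_3$ by using the modular group of the invariant state as a substitute for a maximal torus.

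\subsection{Terminology}

\subsubsection{Actions}
All actions satisfy the Podle\'s density condition. We write $\Pol(\GG)$ for the dense Hopf $*$-algebra of a compact quantum group $\GG$. An action on $M_3$ is \emph{ergodic} if its fixed points are scalars. It then has a unique invariant state, which is faithful \cite{boca}. An ergodic action is \emph{primitive} if $\CC1$ and $M_3$ are its only invariant unital $*$-subalgebras. The \emph{eigenvalues} of a state are those of its density matrix.

\subsubsection{Quantum automorphism groups}
For a faithful state $\psi$, let $\Aut(M_3,\psi)$ be the universal compact quantum group acting on $M_3$ and preserving $\psi$. Its intertwiners are generated by the multiplication and the unit, and form the Temperley--Lieb category \cite{fuss}. A $\psi$-preserving action of a compact quantum group $\mathbb H$ amounts to a morphism $\Pol(\Aut(M_3,\psi))\to\Pol(\mathbb H)$. Its image is $\Pol(\GG)$ for a closed quantum subgroup $\GG\subset\Aut(M_3,\psi)$. We call $\GG$ ergodic or primitive when its action is.

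\subsection{Statement of main results}

For $0<q<1$ let $\psi_q$ be the state with density proportional to $\diag(q^{-2},1,q^2)$. It is preserved by $\SO_q(3)$, acting through its three-dimensional representation. It is also preserved by the twists $\PSU_{q,z}(3)$, $|z|=1$, of $\PSU_q(3)$ by $2$-cocycles on the dual of the maximal torus. Section \ref{models} gives formulas.

\begin{thm}\label{main}
Let $\psi$ be a faithful state on $M_3$ with three distinct eigenvalues, and let $\GG\subset\Aut(M_3,\psi)$ be a primitive quantum subgroup. Then either $\GG=\Aut(M_3,\psi)$, or an automorphism of $M_3$ carries $\psi$ to some $\psi_q$ and $\GG$ to $\SO_q(3)$ or to some $\PSU_{q,z}(3)$.
\end{thm}

\begin{cor}\label{maximal}
For $0<q<1$ and $|z|=1$, the quantum groups $\SO_q(3)$ and $\PSU_{q,z}(3)$ are maximal proper quantum subgroups of $\Aut(M_3,\psi_q)$.
\end{cor}

\begin{thm}\label{generic}
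Let $\mathbb H$ act ergodically on $M_3$, with invariant state $\psi$ having eigenvalues $\lambda_1>\lambda_2>\lambda_3$. Suppose that
\begin{equation}\label{curves}
\lambda_1\neq\lambda_2+\lambda_3,\qquad\lambda_3^{-1}\neq\lambda_1^{-1}+\lambda_2^{-1}.
\end{equation}
Then the action is primitive, so Theorem \ref{main} describes it. If also $\lambda_1\lambda_3\neq\lambda_2^2$, then the morphism $\Pol(\Aut(M_3,\psi))\to\Pol(\mathbb H)$ is injective.
\end{thm}

We do not classify actions whose invariant state has a repeated eigenvalue, nor the imprimitive actions on the two curves excluded by \eqref{curves}.

The proof has three parts. In Section \ref{ladders} we show that a proper primitive subgroup has an intertwiner which carries the middle weight vector across a string of top weight vectors. In Section \ref{long} we deduce that the top components of long tensor products behave like highest weight modules with large highest weight. In Section \ref{char} we recover Drinfeld--Jimbo generators from these components.

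Several ingredients have known models. Rotation at the first branch point of the principal graph goes back to Ocneanu's triple point obstruction and to \cite{jones}. Lemma \ref{rot} is a form of the Hausdorff--Young inequality of \cite{JLW}. Equivariant subproduct systems were studied in \cite{andersson}, and their asymptotics for $q$-deformed Lie groups in \cite{BGN}. Lemma \ref{cyclic} imitates the description of intertwiners by leading terms in \cite{EV}. The last step is an inequality of Pimsner--Popa type \cite{PP}.

\subsection{A tool from random walks}

\begin{thm}[\cite{HSC,alex}]\label{liouville}
Let $\mu$ be a finitely supported symmetric probability measure whose support generates a virtually abelian group. Then every non-negative $\mu$-harmonic function on this group is constant.
\end{thm}

\section{Intertwiners of an ergodic action on $M_3$}

\subsection{Words}

Fix an ergodic $\GG\subset\Aut(M_3,\psi)$, where
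\[
\psi=\delta^{-1}\Tr(\rho\,\cdot\,),\qquad\rho=\diag(\rho_1,\rho_2,\rho_3),\qquad\rho_1>\rho_2>\rho_3,\qquad\Tr\rho=\Tr\rho^{-1}=\delta.
\]
Then $\delta>3$ and $\rho_1>1>\rho_3$. We call $H=\CC^3$ and $\bar H$ \emph{letters}, and give their basis vectors $e_i$ and $\bar e_i$ the \emph{weights} $\rho_i$ and $\rho_i^{-1}$. In either letter the basis vectors, in order of decreasing weight, are also denoted by $\vt,\vm,\vb$.

Put $X_n=H$ for odd $n$ and $X_n=\bar H$ for even $n$. A \emph{word} is a space $W_{a,b}=X_{a+1}\ot\dots\ot X_b$, and its \emph{type} is $(a,b)$ modulo $2$. Words of equal type and length are identified. A \emph{basis word} $w$ is a tensor product of basis vectors. Its weight $\rho_w$ is the product of their weights, and we set $\rho w=\rho_ww$. Reversing $w$ and conjugating its factors gives $\bar w$. We write $\tau=\tau_{a,b}=\vt\ot\dots\ot\vt$, and call $\log(\rho_\tau/\rho_w)$ the \emph{energy} of $w$. The possible energies form a discrete set. The energy of $\vb$ is $\theta=\log(\rho_1/\rho_3)$.

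The \emph{cups} are the vectors $\cup_X=\sum_x\rho_x^{1/2}x\ot\bar x\in X\ot\bar X$, and their adjoints are \emph{caps}. Identify $M_3$ with $H\ot\bar H$ by $E_{ij}=\rho_j^{1/2}e_i\ot\bar e_j$. The action becomes a unitary representation, the unit becomes $\cup_H$, and the multiplication becomes $1\ot\cup_{\bar H}^*\ot1$.

For words $W,W'$ of the same type, let $\cP(W,W')$ consist of the operators which become intertwiners of $\GG$ when both words are completed to powers of $H\ot\bar H$, by adding $H$ on the left or $\bar H$ on the right as needed. Put $\cP(W)=\cP(W,W)$. These spaces contain the cups and are closed under products, adjoints and tensor products. They determine $\GG$ by Tannaka--Krein duality \cite{TK}. Invariant subspaces, irreducibility and isomorphism will refer to $\cP$.

Ergodicity says that $H$ is irreducible. Hence the cups are standard solutions of the conjugate equations, and the usual consequences hold \cite[Section 2.2]{NT}. We have Frobenius reciprocity. Elements of $\cP$ commute with $\rho$, and $\tr T=\Tr(\rho T)=\Tr(\rho^{-1}T)$ is a trace on $\cP$. Put $\|T\|_2^2=\tr(T^*T)$, and let $d(V)$ be the trace of the projection onto an invariant subspace $V$.

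Partial traces preserve $\cP$. So for a unit vector $v$ in an irreducible $V$, and $T$ in $\cP(V\ot W)$ or $\cP(W\ot V)$ respectively, we have the \emph{sum rules}
\begin{equation}\label{sum}
\sum_w\rho_w\ip{T(v\ot w)}{v\ot w}=\frac{\tr T}{d(V)},\qquad
\sum_w\rho_w^{-1}\ip{T(w\ot v)}{w\ot v}=\frac{\tr T}{d(V)}.
\end{equation}

Let $V,V'$ be irreducible and let $X,Y$ be letters. Bending two strings turns $T\in\cP(Y\ot V',V\ot X)$ into its \emph{rotation} $\hat T\in\cP(V'\ot\bar X,\bar Y\ot V)$:
\begin{equation}\label{entries}
\ip{\hat T(v'\ot\bar x)}{\bar y\ot v}=(\rho_x/\rho_y)^{1/2}\ip{T(y\ot v')}{v\ot x}.
\end{equation}

\begin{lem}\label{rot}
Rotation is a bijection preserving $\|\cdot\|_2$. If $T$ is a partial isometry with irreducible range $U$, then $\|\hat T\|^2\leq d(U)^2/(d(V)d(V'))$. The same holds for the inverse rotation.
\end{lem}

\begin{proof}
The first claim follows from \eqref{sum} and \eqref{entries}. Write $T=AB^*$ with isometries $A:U\to V\ot X$ and $B:U\to Y\ot V'$. Then $\hat T=(1\ot A')(B'\ot1)$, where $A':U\ot\bar X\to V$ and $B':V'\to\bar Y\ot U$ are obtained by bending. The operators $A'A'^*$ and $B'^*B'$ are partial traces of $AA^*$ and $BB^*$. They are therefore the scalars $d(U)/d(V)$ and $d(U)/d(V')$. The inverse rotation is treated symmetrically.
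\end{proof}

\subsection{Top components}

The vector $\tau_{a,b}$ spans an eigenspace of $\rho$. So it lies in an irreducible subspace $V_{a,b}$ of multiplicity one in $W_{a,b}$, which we call the \emph{top component}. Let $p=p_{a,b}$ be the projection onto it. An intertwiner which kills $\tau$ kills the top component. In particular caps kill it, and $V_{a,c}\subset V_{a,b}\ot V_{b,c}$.

Let $V=V_{a,b}$, $N=b-a$ and $X=X_{b+1}$. Put $V^\pm=V_{a,b\pm1}$ and $r_N^X=d(V^+)/d(V)$. By \eqref{sum}, $r_N^X$ is at least the top weight of $X$. It is non-increasing in $N$, since $p_{a-1,b+1}\leq1\ot p_{a,b+1}$. For $N\geq1$ the space $V\ot X$ contains $V^+$ once, and by Frobenius reciprocity it contains $V^-$ once. We call the complement of these two summands the \emph{side part}. Its dimension $d$ equals $\sigma_N^Xd(V)$, where
\begin{equation}\label{sigma}
\sigma_N^X=\delta-r_N^X-1/r_{N-1}^{\bar X}.
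\end{equation}

\section{Quantum $\SO(3)$ and $\PSU(3)$ groups}\label{models}

Let $K=\diag(K_1,K_2,K_3)$ act on $H$, and on $\bar H$ by $K\bar e_i=K_i^{-1}\bar e_i$. An operator $F$ given on both letters extends to words as $\sum K\ot\dots\ot K\ot F\ot1\ot\dots\ot1$. For $i<j$ and $|z|=1$ define $F^{ij}_z$ by
\[
e_i\mapsto e_j,\quad\bar e_j\mapsto-\bar e_i,\qquad K_i=K_j^{-1}=(\rho_j/\rho_i)^{1/2},\quad K_l=z\ \ (l\neq i,j).
\]
For $\rho=\diag(q^{-2},1,q^2)$ define $F^{\mathrm{so}}$ by
\[
e_1\mapsto qe_2,\quad e_2\mapsto e_3,\quad\bar e_3\mapsto-q\bar e_2,\quad\bar e_2\mapsto-\bar e_1,\qquad K=\rho^{-1}.
\]
Basis vectors not listed are sent to $0$. These operators and their adjoints kill the cups. We consider three \emph{systems}:
\[
\text{(A)}\ \ \{F^{12}_z,F^{23}_z\},\qquad\text{(B)}\ \ \{F^{\mathrm{so}}\},\qquad\text{(C)}\ \ \{F^{13}_z\}.
\]
In (A) and (B) we require $\rho=\diag(q^{-2},1,q^2)$.

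For $z=1$, system (A) consists of the lowering generators of $U_q(\mathfrak{sl}_3)$ in the vector representation and its dual \cite[Section 2.4]{NT}. System (B) is the lowering generator of $U_q(\mathfrak{sl}_2)$ in spin $1$. For $z=1$, system (C) is the lowering generator of a quantized $\mathfrak{sl}_2$ in the sum of spins $\frac12$ and $0$.

The parameter $z$ is a cocycle twist. Grade words by their content in $\ZZ^3$, with $e_i$ and $\bar e_i$ of content $\pm\epsilon_i$. Let $\omega$ be an alternating bicharacter of $\ZZ^3$, and let $\Omega$ multiply $x_1\ot\dots\ot x_n$ by $\prod_{a<b}\omega(x_a,x_b)$. Then $\Omega F_1^{ij}\Omega^*$ equals $F_z^{ij}$ with $z=\omega(\epsilon_l-\epsilon_j,\epsilon_j-\epsilon_i)^2$, up to a phase depending only on the content of the word. This $z$ is the same for $ij=12$ and $ij=23$.

Thus the operators commuting with system (A) and its adjoints are the intertwiners of a cocycle twist of $\PSU_q(3)$, which we denote by $\PSU_{q,z}(3)$. For (B) they are the intertwiners of $\SO_q(3)$. Under these quantum groups $M_3$ splits into summands of dimensions $1+8$ and $1+3+5$. Both actions are primitive, since $M_3$ has no unital $*$-subalgebra of dimension $4$ or $6$.

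We need three standard facts about these systems. A \emph{module} is a subspace stable under $\rho$, the system and its adjoints. Let $\Lambda=\prod(1-e^{-\beta})^{-1}$, where $\beta$ runs over the energies of the positive roots. For even $N$ let $V_N^0$ be the module generated by $\tau_{0,N}$.
\begin{enumerate}
\item[(H1)] The module $U$ generated by a highest weight vector of weight $\lambda$ has $\Tr(\rho|_U)\leq\Lambda\lambda$.
\item[(H2)] $\Tr(\rho^{-1}|_{V_N^0})=\Tr(\rho|_{V_N^0})=(\Lambda+o(1))\rho_\tau$ as $N\to\infty$.
\item[(H3)] The module $V_N^0\ot W$ is generated by $\tau\ot W$.
\end{enumerate}
The first is comparison with a Verma module, and the second is Weyl's character formula. The third follows by induction from $F(v\ot w)=Fv\ot w+Kv\ot Fw$.

\section{Ladders}\label{ladders}

A \emph{ladder of length} $N\geq1$ is an element $T\in\cP(W)$, with $W$ of length $N+1$, such that
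\[
\ip{T(\vm\ot\tau)}{\tau\ot\vm}\neq0.
\]

\begin{prop}\label{exists}
If $\GG$ is primitive and $\GG\neq\Aut(M_3,\psi)$, then there is a ladder.
\end{prop}

Suppose that there is none. Let $k\geq2$ be the least length of a word $W$ such that $\cP(W)$ is larger than the Temperley--Lieb algebra. By Frobenius reciprocity both words of length $k$ have this property, and their algebras have equal dimension.

\subsection{The case $k=2$}

Since $\cP(H\ot\bar H)$ commutes with $\rho$ and contains no ladder, $E_{12}$, $E_{23}$ and $E_{13}$ are joint eigenvectors. So each lies in an irreducible summand of multiplicity one. Taking adjoints in $M_3$, the same holds for $E_{21},E_{32},E_{31}$.

There is an irreducible summand $U$ containing neither $1$ nor $E_{13}$. Let $Q$ be its projection. The sum rules give
\[
\sum_j\rho_j^{-1}\|Q(e_i\ot\bar e_j)\|^2=\frac{d(U)}\delta=\sum_j\rho_j^{-1}\|Q(e_j\ot\bar e_i)\|^2\qquad(i=1,2,3).
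\]
The norms with $j\neq i$ are $0$ or $1$ and the $\rho_j$ are distinct. Hence $E_{ij}\in U$ if and only if $E_{ji}\in U$. If both $E_{12}$ and $E_{23}$ were in $U$, the cases $i=2$ and $i=1$ would give $\rho_1^{-1}+\rho_3^{-1}\leq d(U)/\delta\leq\rho_1^{-1}+\rho_2^{-1}$, which is false. So $U$ lies in a proper block diagonal subalgebra. The unital $*$-algebra generated by $U$ is invariant, and this contradicts primitivity.

\subsection{The case $k\geq3$}

Put $[0]=0$, $[1]=1$ and $[j+1]=\delta[j]-[j-1]$. The Jones--Wenzl projection $f_j$ projects onto the vectors killed by all caps, and $\tr f_j=[j+1]$. For $j<k$ it is the projection onto the top component.

Let $X$ be a letter with top weight $M=\max(\rho_1,\rho_3^{-1})$, and let $M>\mu_2>\mu_3$ be its weights. The three numbers $\mu-\mu^{-1}$ add up to $0$ and $M\mu_3\geq1$, so $\mu_2\leq1$. As $\mu$ is a convex function of $\mu-\mu^{-1}$, we get
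\begin{equation}\label{delta}
\delta\leq M+1+M^{-1}.
\end{equation}
Moreover $M\mu_3\geq\mu_2^2$, so the energy of $\vm$ in $X$ is at least its energy in $\bar X$.

Take the word $W_{a,a+k}$ ending with $X$, and let $Y$ be its first letter. Put $V=V_{a,a+k-1}$ and $V'=V_{a+1,a+k}$. Let $\cA$ and $\cA'$ be the corners cut out by $f_k$ in $\cP(W_{a,a+k})$ and $\cP(W_{a+1,a+k+1})$. Then
\[
\cA\subset\cP(Y\ot V',V\ot X),\qquad\cA'\subset\cP(V'\ot\bar X,\bar Y\ot V).
\]
Operators factoring through shorter words are Temperley--Lieb, so $\dim\cA=\dim\cA'\geq2$. Each of the two algebras has a one-dimensional block, given by the top component. An element of trace zero has vanishing left and right partial traces. Hence rotation maps the trace zero part $\cA_0$ of $\cA$ onto that of $\cA'$. We write $|T|^2=\|T\|_2^2/[k]$.

\smallskip
\noindent\underline{Step 1: an identity.}
Let $v_L=\vb\ot\tau\in Y\ot V'$ and $v_R=\tau\ot\vb\in V'\ot\bar X$. Let $L\leq M$ be the inverse of the bottom weight of $Y$. For $T\in\cP(Y\ot V',V\ot X)$, formulas \eqref{sum} and \eqref{entries} show that $|T|^2$ is the sum of the nine numbers
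\[
m(y,x)=\rho_y^{-1}\|(1\ot\langle x|)T(y\ot\tau)\|^2=\rho_{\bar x}\|(\langle\bar y|\ot1)\hat T(\tau\ot\bar x)\|^2.
\]
This number vanishes if $x$ has greater energy than $y$. Also $m(\vm,\vm)=0$: either the energies differ, or they agree and a non-zero value would give a ladder. So only the terms with $y=\vb$ or $x=\vt$ remain:
\begin{equation}\label{mass}
|T|^2=L\|Tv_L\|^2+M^{-1}\|\hat Tv_R\|^2-m(\vb,\vt).
\end{equation}

\noindent\underline{Step 2: minimal projections are large.}
The projection $f_j$ fixes $\tau$, $\vm\ot\tau$ and $\tau\ot\vm$. So for $j=k-1,k$ the sum rules give
\begin{equation}\label{JW}
L\|f_j(\vb\ot\tau)\|^2=L-\tfrac{[j-1]}{[j]}\leq M-\delta^{-1},\qquad M^{-1}\|f_j(\tau\ot\vb)\|^2\leq M^{-1}-\delta^{-1}.
\end{equation}
Let $Q\in\cA$ be a minimal projection. Put $s=|Q|^2$ and $s_0=L\|Qv_L\|^2\leq s$. By Lemma \ref{rot}, $\|\hat Q\|\leq s$. Moreover $s_0=L\ip{(1\ot\langle\vt|)Qv_L}{f_{k-1}(\vb\ot\tau)}$, so $s_0^2\leq(M-\delta^{-1})\,m(\vb,\vt)$ by \eqref{JW}. Thus \eqref{mass} yields
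\[
s\leq s_0+\frac{s^2}\lambda-\frac{s_0^2}{\lambda-\delta^{-1}}
\]
with $\lambda=M$. For a minimal projection $Q\in\cA'$ we take $\hat T=Q$ and $s_0=M^{-1}\|Qv_R\|^2$, and obtain the same inequality with $\lambda=M^{-1}$. With $x=s/\lambda$ and $y=s_0/\lambda\leq x$ it reads
\[
x(1-x)\leq y\Bigl(1-\frac y{1-(\lambda\delta)^{-1}}\Bigr).
\]
This fails for $x\leq\frac12$, and the right side is at most $\frac14(1-(\lambda\delta)^{-1})$. Therefore, with $\nu=(M\delta)^{-1/2}$ and $\nu'=(M/\delta)^{1/2}$,
\begin{equation}\label{large}
s\geq\frac{M(1+\nu)}2=\frac{M+\nu'}2\ \text{ in }\cA,\qquad s\geq\frac{1+\nu'}{2M}\ \text{ in }\cA'.
\end{equation}

Over a maximal orthogonal family of minimal projections the numbers $s$ add up to $n=[k+1]/[k]$, and $2.6<n\leq\delta-\delta^{-1}$. The top projection in $\cA$ has $s\geq M$. Hence
\begin{equation}\label{room}
n-\tfrac12(M+\nu')\geq M,
\end{equation}
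and by \eqref{delta} we get $\frac12(M+\nu')\leq1+M^{-1}-\delta^{-1}$. If $M\geq2$, then $\delta\leq1.75M$, so the left side exceeds $1.37$ and the right side is below $1.22$. Consequently
\begin{equation}\label{range}
1<M<2,\qquad3<\delta<3.5,\qquad\nu'<0.82.
\end{equation}

\noindent\underline{Step 3: $\dim\cA_0=1$.}
Let $\mu$ be the largest size of a block of $\cA$ or $\cA'$. Sum \eqref{mass} over an orthonormal basis of $\cA_0$, drop the last term, and enlarge the two remaining sums to orthonormal bases of $\cA$ and $\cA'$. On normalized matrix units each of them is at most $\mu\sum s_0/s$, summed over a maximal orthogonal family of minimal projections. By \eqref{JW}, \eqref{large} and \eqref{range},
\[
\dim\cA_0\leq2\mu(1-\nu)+2\mu(1-\nu')\leq4\mu(1-\delta^{-1/2})<2\mu.
\]
Because of the one-dimensional blocks, $\dim\cA_0\geq\mu^2$. So $\mu=1$ and $\dim\cA_0=1$.

\smallskip
\noindent\underline{Step 4: a contradiction.}
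Now $\cA$ has two minimal projections $Q_1,Q_2$, with values $s_1,s_2$. Let $s_1',s_2'$ be the corresponding values in $\cA'$. Apply \eqref{mass} to $S=Q_1/s_1-Q_2/s_2\in\cA_0$. Since $k\geq3$, the vectors $\vb\ot\tau$ and $\tau\ot\vb$ of length $k-1$ are orthogonal. Testing $(1\ot\langle\vt|)Sv_L$ against them gives
\[
m(\vb,\vt)\geq L|\ip{Sv_L}{v_L}|^2+M^{-1}|\ip{\hat Sv_R}{v_R}|^2.
\]
So $|S|^2$ is at most $L$ times the variance of $S$ in $v_L$ plus $M^{-1}$ times the variance of $\hat S$ in $v_R$. The spectrum of $S$ has diameter $s_1^{-1}+s_2^{-1}=|S|^2$. Its variance is thus at most $\frac14(s_1^{-1}+s_2^{-1})|S|^2$. The operator $\hat S$ is a multiple of the analogous element of $\cA'$, and satisfies the analogous bound. Hence
\[
4\leq M\Bigl(\frac1{s_1}+\frac1{s_2}\Bigr)+\frac1M\Bigl(\frac1{s_1'}+\frac1{s_2'}\Bigr).
\]
Both pairs add up to $n$, so the right side is largest at the bounds \eqref{large}. With \eqref{room} and \eqref{range} this gives
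\[
4\leq\frac2{1+\nu}+\frac2{1+\nu'}+\min\Bigl(1,\frac M{2.19-M/2}\Bigr)+\frac1{2.6M-0.91}.
\]
As $\nu\nu'=\delta^{-1}<1$, the first two terms add up to at most $4/(1+\delta^{-1/2})<2.61$. For $M\geq1.4$ the last two add up to at most $1+1/2.73<1.37$. On $[1,1.4]$ the function $M/(2.19-M/2)+1/(2.6M-0.91)$ is convex and is below $1.31$ at both ends. So the right side is less than $3.98$. This contradiction proves Proposition \ref{exists}.\qed

\section{Top components of long words}\label{long}

In this section and the next we assume that there is a ladder $T$, of length $\ell$.

By \eqref{entries}, $\hat T^*$ is a ladder in the other word of the same length. Two ladders whose words overlap in one letter compose to a ladder, since conservation of weight forces the intermediate basis vector to be $\vm$. Subtracting a scalar does not affect the defining entry. So for every $N\in\ell\NN$, both words of length $N+1$ carry a ladder which kills $\tau$.

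\subsection{Dimensions}

\begin{prop}\label{strip}
The numbers $\eps_N=(r_N^H-\rho_1)+(r_N^{\bar H}-\rho_3^{-1})$ tend to $0$ exponentially. In particular $d(V_{a,b})/\rho_\tau$ is bounded. Let $N\in\ell\NN$ be large, and put $V=V_{a,a+N}$, $V'=V_{a+1,a+N+1}$, $Y=X_{a+1}$, $X=X_{a+N+1}$. Then the side part $U$ of $V\ot X$ is irreducible, and
\[
V\ot X\cong V^+\oplus U\oplus V^-\cong Y\ot V'.
\]
The ratio $d(U)/d(V)$ tends to the middle weight of $X$.
\end{prop}

\begin{proof}
Let $N\in\ell\NN$, $N\geq2$. Compress a ladder killing $\tau$ to a map $Y\ot V'\to V\ot X$, and write it as a combination of partial isometries with irreducible ranges. One of these, say $T$ with range $U$, is again a ladder killing $\tau$. Then $U\not\cong V^+$. Also $U\not\cong V^-$, since $U$ has a vector of energy less than $\theta$. We estimate the fractions of $\|\hat T\|_2^2$ carried by the summands $V'^+$ and $V'^-$ of $V'\ot\bar X$. Angles refer to $\|\cdot\|_2$.

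Let $J_0,J_1:Y\ot V'\to V\ot X$ be such that $J_0$ and $\hat J_1$ are compressions of the identity. Then $J_1$ and $\hat J_0$ are compressions of a cap followed by a cup. They factor through $V^-$ and $V'^-$ respectively. Partial traces give $\|J_0\|_2^2=r_{N-1}^Xd(V)$, so the angle between $J_0$ and the top projection $p$ has $\cos^2=r_N^X/r_{N-1}^X$. Likewise the angle between $\hat J_1$ and the top projection $p'$ of its word has $\cos^2=r_N^{\bar X}/r_{N-1}^{\bar X}$.

Both $V'^+$ and $V'^-$ occur once in $\bar Y\ot V$. So the restrictions of $\hat T$ to them are its components along $p'$ and $\hat J_0$. Since $\hat T\perp\hat J_1$, the first carries a fraction at most $1-r_N^{\bar X}/r_{N-1}^{\bar X}$. Since $T\perp p$, the second carries a fraction at most $1-r_N^X/r_{N-1}^X$. These add up to at most $\Delta=\eps_{N-1}-\eps_N$. The rest of $\|\hat T\|_2^2=d(U)$ is carried by the side part, where we use Lemma \ref{rot}:
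\begin{equation}\label{uncert}
1-\Delta\leq\frac{d(U)}{d(V)}\,\sigma_N^{\bar X}\leq\sigma_N^H\sigma_N^{\bar H}.
\end{equation}

Put $h(x)=x+x^{-1}$. The two expressions for $\delta$ give $\delta h(\rho_2)=2+h(\rho_1/\rho_2)+h(\rho_2/\rho_3)$. From \eqref{uncert}, the inequality of arithmetic and geometric means, and \eqref{sigma}, we obtain
\[
2-2\Delta\leq\frac{\sigma_N^H}{\rho_2}+\rho_2\sigma_N^{\bar H}
\leq2-\Bigl[h\Bigl(\frac{r_N^H}{\rho_2}\Bigr)-h\Bigl(\frac{\rho_1}{\rho_2}\Bigr)\Bigr]-\Bigl[h(\rho_2r_N^{\bar H})-h\Bigl(\frac{\rho_2}{\rho_3}\Bigr)\Bigr]+\delta\Delta.
\]
Since $\rho_1/\rho_2>1$ and $\rho_2/\rho_3>1$, the brackets add up to at least a positive constant times $\eps_N$. Hence $\eps_N\leq C(\eps_{N-1}-\eps_N)$ for $N\in\ell\NN$. As $\eps_N$ is non-increasing, it decays exponentially.

Now $\sigma_N^X$ tends to the middle weight of $X$, and by \eqref{uncert} so does $d(U)/d(V)$. By Frobenius reciprocity every irreducible summand of $V\ot X$ has dimension at least $d(V)/\delta$. So $U$ is eventually the whole side part. The inequivalent spaces $V^+,U,V^-$ all occur in $Y\ot V'$, whence $d(V)\leq d(V')$. Replacing $a$ by $a+1$ gives the reverse inequality, so they exhaust $Y\ot V'$.
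\end{proof}

\subsection{Approximation of operators by intertwiners}

Call two basis words \emph{linked} if some element of $\cP$ has a non-zero matrix entry between them. This generates an equivalence relation compatible with concatenation. Because of the cups, the classes $[w]$ form a groupoid with two objects, in which $[\bar w]=[w]^{-1}$. The classes of type $(0,0)$ form a group $\Gamma$. It is generated by
\[
\eta_1=[e_2\ot\bar e_1],\qquad\eta_2=[e_3\ot\bar e_2],
\]
and contains $g=[\tau_{0,2}]=(\eta_2\eta_1)^{-1}$. A ladder of length $2\ell$ shows that $g^\ell$ commutes with $\eta_1$. Thus $g^\ell$ is central.

Let $W,W'$ be words of type $(a,b)$ and put $V_N=V_{a-N,a}$. For operators on $V_N\ot W$ we write $A_N\approx B_N$ if, for every $\beta$, the norm of $A_N-B_N$ on the vectors of energy at most $\beta$ tends to $0$. An operator $A:W\to W'$ commuting with $\rho$ is \emph{approximable} if there are $A_N\in\cP(V_N\ot W,V_N\ot W')$ with $A_N\approx1\ot A$.

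It suffices to find $A_N$ for infinitely many $N$, since $1\ot A_N$ can be compressed to any longer top component. By \eqref{sum}, no non-zero invariant subspace of $V_N\ot W$ is orthogonal to $\tau\ot W$. So $A_N$ attains its norm at bounded energy. Hence the $A_N$ are bounded, and unique up to an error tending to $0$ in norm. Approximable operators include $\cP$ and are closed under sums, products and adjoints.

\begin{prop}\label{approx}
The projection of $V_N\ot X$ onto $V_N^+$ is $\approx1\ot\kb\vt\vt$. Every operator which preserves the classes of basis words is approximable.
\end{prop}

\begin{proof}
Fix $c$ and define $S_x:V_{c,b}\to V_{c,b+1}$ by $S_xv=p(v\ot x)$. Then
\[
\sum_xS_xS_x^*=1,\qquad\sum_x\rho_xS_x^*S_x=r_{b-c}^X=\rho_\vt+o(1).
\]
We claim that as $b\to\infty$, on each energy level, $S_\vm$ and $S_\vb$ tend to $0$ and $S_\vt$ is asymptotically unitary. Assume this below the level $\beta$. The first identity gives $S_\vt S_\vt^*\to1$ on the level $\beta$. So the dimension of this level is eventually non-increasing in $b$, hence eventually constant. Then $S_\vt^*S_\vt\to1$ on this level too, and the second identity completes the induction.

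This proves the first assertion. The embedding of $V_N^-$ is a multiple of $v\mapsto\sum_x\rho_{\bar x}^{1/2}S_{\bar x}v\ot x$, so its range projection is $\approx1\ot\kb\vb\vb$. The side projection is therefore $\approx1\ot\kb\vm\vm$.

For large $N\in\ell\NN$, Proposition \ref{strip} gives partial isometries $T_\vt,T_\vm,T_\vb\in\cP$ from $V_N\ot X$ to $V_N^+$, $Y\ot V_N'$ and $V_N^-$, with $T_x^*T_x\approx1\ot\kb xx$. Each target ends with a long top component. Let $A$ be approximable, and let $\tilde A$ be its approximant attached to that component. Then
\[
(T_x^*\ot1)\tilde A(T_x\ot1)\approx1\ot\kb xx\ot A.
\]
By induction every $\kb ww$ is approximable. Cutting elements of $\cP$ by these projections, we get $\kb{w'}w$ for linked words, and hence for equivalent words.
\end{proof}

\subsection{Waves}

A \emph{one-particle vector} of energy $\beta>0$ is a combination of basis words of energy $\beta$ with exactly one factor different from $\vt$. A \emph{wave} of energy $\beta$ is a sequence of vectors $v_n\in X_n$, $n\in\ZZ$, each zero or of energy $\beta$, such that for all $a<b$
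\[
v_{a,b}=\sum_{a<n\leq b}\tau_{a,n-1}\ot v_n\ot\tau_{n,b}\in V_{a,b}.
\]

\begin{lem}\label{waves}
If $b-a$ is large, then $v\mapsto v_{a,b}$ is a bijection from the waves of energy $\beta$ onto the one-particle vectors of energy $\beta$ in $V_{a,b}$. Non-zero waves exist.
\end{lem}

\begin{proof}
A top component of length greater than $\ell$ contains none of $\vm\ot\tau$, $\tau\ot\vm$, $\vb\ot\tau$, $\tau\ot\vb$. Indeed, it is killed by a ladder, by its adjoint and by the caps. So pairing the first or last factor with $\vt$ is injective on its one-particle vectors. Their dimension is thus eventually constant, and these maps are eventually bijective. This proves the first claim.

We have $d(V_{a,b})/d(V_{a+1,b})=\sum_y\rho_y^{-1}\|p(y\ot\tau)\|^2$, and the term $y=\vt$ is less than $1$. Since $d(V_{a,b})\to\infty$, some energy $\beta>0$ occurs in arbitrarily long top components. Take the least one. Suppose that a vector of energy $\beta$ in a long top component involves a basis word with two factors different from $\vt$. Cut the word between them. The longer piece is then a long top component containing an energy strictly between $0$ and $\beta$, which is impossible. So these vectors are one-particle vectors.
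\end{proof}

For $c\leq a,b$ put $\xi_c=\bar\tau_{c,a}\ot\tau_{c,b}$. Its class $g_{a,b}$ does not depend on $c$. Let $W[g_{a,b}]$ be the span of the basis words of this class in $W$.

\begin{lem}\label{cyclic}
Every vector of $W[g_{a,b}]$ equals $T\xi_c$ for some $c$ and some $T\in\cP$. For every wave $v$ there are linear maps $D:W[g_{a,b}]\to W$, commuting with $\cP$, such that $D\xi_c=\bar\tau_{c,a}\ot v_{c,b}$ for all $c$.
\end{lem}

\begin{proof}
Let $\mathcal R_c\subset W[g_{a,b}]\oplus W$ be the space of pairs $(T\xi_c,T(\bar\tau_{c,a}\ot v_{c,b}))$ with $T\in\cP$. Bending strings, we see that it is also the space of pairs
\[
\bigl((\langle\tau|\ot1)\Phi\tau,\ (\langle\tau|\ot1)\Phi v_{c,b}\bigr),\qquad\Phi\in\cP(V_{c,b},V_{c,a}\ot W).
\]
Compressing $1\ot\Phi$ to the next longer top components does not change this pair. So $\mathcal R_c$ increases as $c\to-\infty$, and eventually equals a fixed space $\mathcal R$. We must show that $\mathcal R$ is the graph of a map defined on $W[g_{a,b}]$.

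Let $w$ be a basis word of class $g_{a,b}$, and fix $c_0$. Starting from $T=1$ at $c_0$ we get a bounded sequence $\Phi_c$ with first coordinate $\xi_{c_0}$. Compose $\Phi_c$ with approximants of $\kb w{\xi_{c_0}}$. Since $\Phi_c\tau$ has bounded energy, the new first coordinates tend to $w$. Thus $\mathcal R$ projects onto $W[g_{a,b}]$.

If $\mathcal R$ is not a graph, then for all small $c$ there is an isometry $\Phi$ with $(\langle\tau|\ot1)\Phi\tau=0$. By \eqref{sum},
\begin{equation}\label{below}
\sum_w\rho_w\|\Phi^*(\tau\ot w)\|^2=d(V_{c,b})/d(V_{c,a})\geq1/d(W).
\end{equation}
If the weight of $\tau\ot w$ is at least that of $\tau_{c,b}$, then $\Phi^*(\tau\ot w)=0$. If it is smaller, then $(1\ot\langle w|)\Phi\tau=0$, as its weight would exceed that of $\tau_{c,a}$. In that case let $A_c$ approximate $\kb ww$. Since $V_{c,b}$ is irreducible, $\|A_c\Phi\|=\|A_c\Phi\tau\|\to0$. Hence $\Phi^*(\tau\ot w)=\Phi^*A_c^*(\tau\ot w)+o(1)\to0$. This contradicts \eqref{below}.
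\end{proof}

\section{Characterization of quantum $\SO(3)$ and $\PSU(3)$ groups}\label{char}

Let $\beta$ be the largest energy of a non-zero wave. For a basis vector $x$, let $x'$ be the basis vector of the same letter whose energy is greater by $\beta$, if there is one.

\subsection{Lowering operators}

A basis word $x_1\ot\dots\ot x_n\in W_{0,n}$ traces a path in the Cayley graph of our groupoid, along the \emph{edges} $(\gamma_{i-1},x_i)$, where $\gamma_i=[x_1\ot\dots\ot x_i]$. A \emph{lowering operator} is a family of operators on the words $W_{0,n}$ which commutes with $\cP$ and has the form
\begin{equation}\label{lower}
F(x_1\ot\dots\ot x_n)=\sum_if(\gamma_{i-1},x_i)\;x_1\ot\dots\ot x_i'\ot\dots\ot x_n.
\end{equation}
Here $f(\gamma,x)=0$ if $x'$ does not exist.

For $\gamma=[w]\in\Gamma$, the \emph{translate} $F^\gamma=(\langle w|\ot1)F(w\ot\cdot\,)$ is a lowering operator with coefficients $f(\gamma\,\cdot\,,\cdot\,)$. The term of an edge $(\gamma,x)$ multiplies the class of a word on the left by $\gamma[x'][x]^{-1}\gamma^{-1}\in\Gamma$, which we call its \emph{degree}. Since $\cP$ preserves classes, the part of $F$ of any one degree is again a lowering operator. Translation conjugates degrees.

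The coefficients $f(g_{0,n-1},\vt)$, $n\in\ZZ$, define a wave, because $F$ and its translates preserve top components.

\begin{prop}\label{lift}
This map from lowering operators to waves of energy $\beta$ is bijective.
\end{prop}

\begin{proof}
If the wave of $F$ is zero, then $F$ kills every $\bar\tau_{c,0}\ot\tau_{c,0}$. By Lemma \ref{cyclic} it kills all words of trivial class. Every edge lies on a closed path, so $F=0$. We now fix a wave $v$ and construct $F$.

\smallskip
\noindent\underline{Step 1: matrix coefficients.}
Consider symbols $u(w',w)$, for vectors $w',w$ in a common word, antilinear in $w'$ and linear in $w$. Impose the relations $u(w',Tw)=u(T^*w',w)$ for $T\in\cP$, and multiply symbols by concatenation whenever the types allow it. A linear functional on their span is the same as a family of operators commuting with $\cP$. The identity operators give a multiplicative functional $\epsilon$.

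A \emph{monomial} is a symbol $u(w',w)$ with basis words $w',w$. It has class $[w]$ and \emph{drop} $\log(\rho_w/\rho_{w'})$, and the relations respect both gradings. Let $\cO_{a,b}$ be the span of the monomials of class $g_{a,b}$. Let $\cT$ and $\cB$ be the sets of monomials with $w=\tau$ and $w=\bar\tau$ respectively. By Lemma \ref{cyclic}, $\cO_{a,b}$ is spanned by products $BT$ with $B\in\cB$, $T\in\cT$, and it carries a functional $D_{a,b}$ with
\[
D_{a,b}\bigl(B\,u(w',\tau_{c,b})\bigr)=\epsilon(B)\ip{v_{c,b}}{w'}.
\]
This functional is supported in drop $\beta$. From now on we omit the indices, and read products as maps $\cO_{a,b}\times\cO_{b,c}\to\cO_{a,c}$. Since $v_{a,c}=v_{a,b}\ot\tau+\tau\ot v_{b,c}$,
\begin{equation}\label{outer}
D(BZT)=\epsilon(B)\bigl(D(Z)\epsilon(T)+\epsilon(Z)D(T)\bigr)\qquad(B\in\cB,\ Z\in\cO,\ T\in\cT).
\end{equation}
The caps give, for every basis word $w$,
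\begin{equation}\label{unit}
1=\sum_{w'}(\rho_{w'}/\rho_w)^{1/2}\,u(w',w)\,u(\bar w',\bar w).
\end{equation}
Multiply $Z$ on either side by \eqref{unit} with $w=\vb$, and apply \eqref{outer}. The result is
\begin{equation}\label{shift}
D(Z\,u(\vb,\vb))=D(Z)=D(u(\vt,\vt)Z).
\end{equation}

\noindent\underline{Step 2: the Leibniz rule.}
We claim that $D(TB)=D(T)\epsilon(B)$ for $T\in\cT$ and $B\in\cB$. If $B$ has drop $0$, this is \eqref{shift}. Otherwise choose a counterexample $B$ of drop $-\kappa$ with $\kappa>0$ least. The functionals $w'\mapsto D(u(w',\tau)B)$ are given by vectors of energy $\beta+\kappa$. These lie in top components, as $u(w',\tau)=u(pw',\tau)$. By \eqref{shift} they are non-zero in arbitrarily long words.

They are one-particle vectors. To see this, let $T_1,T_2\in\cT$ have positive drops, and expand $T_2B=\sum_jc_jB_jT_j'$ in products of the same drop. Since $\epsilon(T_1)=0$, formula \eqref{outer} gives
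\[
D(T_1T_2B)=\sum_jc_jD(T_1B_j)\epsilon(T_j').
\]
If $\epsilon(T_j')\neq0$, then the drop of $B_j$ exceeds $-\kappa$, so the claim holds for $B_j$. The sum is therefore $D(T_1)\epsilon(T_2B)=0$.

Lemma \ref{waves} now yields a non-zero wave of energy $\beta+\kappa$, contrary to the choice of $\beta$. This proves the claim. Together with \eqref{outer} it gives $D(ZZ')=D(Z)\epsilon(Z')+\epsilon(Z)D(Z')$ on $\cO$.

\smallskip
\noindent\underline{Step 3: extension.}
Let $Z=u(w',w)$ and $Z'$ be off-diagonal monomials such that $ZZ'$ has trivial class. Insert between them the identity \eqref{unit} for $\bar w$. This expresses $ZZ'$ through products of two elements of $\cO_{0,0}\cap\ker\epsilon$. Hence $D_{0,0}(ZZ')=0$.

Choose a basis word $w_\gamma$ in each class $\gamma$. For $Z$ of class $\gamma$ put $F(Z)=D_{0,0}(Z\,u(\bar w_\gamma,\bar w_\gamma))$. This is a family of operators commuting with $\cP$. It raises energy by $\beta$, and by the last paragraph it changes only one factor of a basis word.

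If $w_1,w_2$ are linked, the defining relations show that $u(w_1,w_1)-u(w_2,w_2)$ is a combination of off-diagonal monomials. So the coefficient of a change in position $i$ depends only on $x_i$ and on the classes before and after it. The latter is determined by $\gamma_{i-1}$ and $x_i$, because the whole product has trivial class. Thus $F$ has the form \eqref{lower}. The Leibniz rule gives $F\tau_{0,b}=v_{0,b}$ for all $b$, so the wave of $F$ is $v$.
\end{proof}

\subsection{Commutation relations}

\begin{prop}\label{wick}
Let $F$ and $G$ be non-zero lowering operators of degrees $\eta$ and $\zeta$.
\begin{enumerate}
\item The coefficients of $F$ satisfy $f(\gamma[x'],\overline{x'})=-e^{\beta/2}f(\gamma,x)$, and $F^\eta=e^\beta F$.
\item There is a scalar $\kappa$ with $G^\eta=\kappa G$ and $F^\zeta=\bar\kappa F$. In particular $\eta$ and $\zeta$ commute.
\item The operator $F^*F-e^\beta FF^*$ multiplies a basis word by a number $\phi$ which depends only on its class. The number $\phi$ is a sum over the edges $(\gamma,x)$ of the word, with terms $|f(\gamma,x)|^2-e^\beta|f(\gamma,y)|^2$, where $y'=x$. If there is no such $y$, the second summand is omitted.
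\end{enumerate}
\end{prop}

\begin{proof}
The first formula of (1) says that $F$ commutes with the insertion of a cup. Applying it twice gives the second.

Let $\tilde f$ be the coefficient function of $G$, and put $\Xi=F^*G-G^\eta F^*$. The terms in which both operators act on the same factor are diagonal. The terms in which $F^*$ acts to the left of the lowered factor cancel. The remaining terms lower $x$ at an edge $(\gamma,x)$ and raise $y'$ at a later edge $(\gamma',y')$, with coefficient
\begin{equation}\label{cross}
\tilde f(\gamma,x)\overline{f(\zeta\gamma',y)}-\tilde f(\eta\gamma,x)\overline{f(\gamma',y)}.
\end{equation}
No such term acts on $\bar\tau\ot\tau$, so this vector is an eigenvector of $\Xi$. By Lemma \ref{cyclic}, so is every basis word of trivial class. Any two edges occur, in either order, on a closed path. Hence \eqref{cross} vanishes identically, which gives the scalar in (2). Comparing the degrees of $G^\eta$ and $G$ shows that $\eta$ and $\zeta$ commute.

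For $G=F$ we conclude that $\Xi$ is diagonal, with the stated entries. It commutes with $\cP$, so its entries agree on linked words.
\end{proof}

\begin{prop}\label{systems}
After conjugation by a diagonal unitary, one of the systems {\rm(A)}, {\rm(B)}, {\rm(C)} consists of homogeneous lowering operators. The group $\Gamma$ is abelian, and in case {\rm(B)} we have $\eta_1=\eta_2$.
\end{prop}

\begin{proof}
\noindent\underline{Step 1: a single transition.}
Suppose that $\Gamma$ is abelian and that all translates of a lowering operator $F\neq0$ are multiples of $F$. Then $F$ has the form considered in Section \ref{models}, with $F^{[w]}=K_wF$. The matrix $K$ is determined up to a scalar, which can be absorbed in the coefficients on $\bar H$.

Suppose moreover that on $H$ the operator $F$ involves only the transition $e_i\mapsto e_j$. By Proposition \ref{wick}(1) it is a multiple of the operator given by the formula for $F_z^{ij}$, with some $z\neq0$. The word $e_l\ot\bar e_i\ot e_j\ot\bar e_l\ot e_i\ot\bar e_j$ has trivial class, so $\phi$ vanishes on it. Adding its six terms gives $(1-|z|^2)(e^\beta+e^{2\beta})=0$. Thus $|z|=1$.

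\smallskip
\noindent\underline{Step 2: the case $\beta=\theta$.}
Since caps kill top components, a wave of energy $\theta$ is determined by one of its terms. So there is only one lowering operator, up to a scalar. Its degree is central and conjugate to $g^{-1}$. Hence $\Gamma$ is abelian, and Step 1 gives system (C). From now on let $\beta<\theta$.

\smallskip
\noindent\underline{Step 3: the weights form a geometric progression.}
By Proposition \ref{wick}(2), the degrees of lowering operators generate an abelian normal subgroup of $\Gamma$. It contains $\eta_1$ or $\eta_2$, so together with $g$ it generates $\Gamma$. As $g^\ell$ is central, $\Gamma$ is virtually abelian.

Let $A_N$ approximate $\kb ww$, and let $n(w)$ be the limit of $\Tr A_N/\dim V_N$ along a free ultrafilter. This non-negative number does not depend on the approximants. It depends only on $[w]$, since $\kb{w'}w$ is approximable for equivalent words. Moreover $\sum_xn(w\ot x)=3n(w)$. Theorem \ref{liouville}, applied to the two-step walk, gives $n=1$. Taking $w=\tau_{0,1}$ and $w=\tau_{0,2}$, we see that $\dim V^+/\dim V\to1$ for long top components $V$.

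Use the notation of Proposition \ref{strip} with $N\in2\ell\NN$, so that $Y=X$. Then $d(V')=d(V)$ and $\dim V'=\dim V$. Summing the second sum rule over a basis of $V'$ gives
\[
r_N^X\dim V=\Tr\bigl((\rho^{-1}\ot1)p\bigr)\leq\rho_\vb^{-1}\dim V^+,
\]
where $p$ projects $X\ot V'$ onto $V^+$. For $X=H$ we get $\rho_1\leq\rho_3^{-1}$ in the limit, and for $X=\bar H$ we get $\rho_3^{-1}\leq\rho_1$. So $\rho=\diag(q^{-2},1,q^2)$ with $e^\beta=q^{-2}$.

\smallskip
\noindent\underline{Step 4: both $\eta_1$ and $\eta_2$ are degrees.}
Otherwise there is a letter $X$ at whose positions all waves vanish. Take $N\in2\ell\NN$ large and $Y=X$, and let $T:X\ot V'\to V\ot X$ be a partial isometry in $\cP$ onto $U$. All vectors of energy $\beta$ are now one-particle vectors. By Lemma \ref{waves}, the vectors $\vm\ot\tau$ and $\tau\ot\vm$ are orthogonal to $V^+$, and the level $\beta$ of $U$ is one-dimensional. They are orthogonal to $V^-$ by weight. So $|\ip{T(\vm\ot\tau)}{\tau\ot\vm}|=1$.

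By \eqref{entries} we also have $|\ip{\hat T(\tau\ot\vm)}{\vm\ot\tau}|=1$, while $\|\hat T\|\leq d(U)/d(V)\to1$. Hence $\vm\ot\tau$ and $\hat T(\tau\ot\vm)$ agree up to a phase and an error $o(1)$. Proposition \ref{approx} then gives
\begin{equation}\label{ends}
p(\tau\ot\vm)\to0,\qquad p(\vm\ot\tau)\to0
\end{equation}
in the words of length $N+1$ which begin and end with $\bar X$.

The space of lowering operators is finite-dimensional and $g^\ell$ is central. So some $F\neq0$ of a single degree $\eta$ satisfies $F^{g^\ell}=cF$. Its wave has $v_{n+2\ell}=cv_n$. The equality $\phi(\eta g^\ell)=\phi(g^\ell\eta)$ reads
\[
(1-e^{2\beta})\phi(g^\ell)=(1-|c|^2)\phi(\eta).
\]
Since $\phi(g^\ell)=\|v_{0,2\ell}\|^2>0$, we have $|c|\neq1$. Choose $n$ with $v_n\neq0$. Then the first or the last term of $v_{n-1,n+N}$ carries a fixed fraction of its norm. This contradicts \eqref{ends}.

\smallskip
\noindent\underline{Step 5: conclusion.}
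By Step 4 and Proposition \ref{wick}(2), $\Gamma$ is abelian and acts by scalars on every homogeneous lowering operator.

If $\eta_1\neq\eta_2$, then Step 1 gives lowering operators $F_z^{12}$ and $F_{z'}^{23}$. Translation by $\eta_2$ multiplies the first by $qz$, and translation by $\eta_1$ multiplies the second by $q/z'$. By Proposition \ref{wick}(2), $z'=z$. This is system (A).

If $\eta_1=\eta_2$, take a lowering operator $F\neq0$, with $Fe_1=a_1e_2$ and $Fe_2=a_2e_3$. By Proposition \ref{wick}(1) we can take $K=\rho^{-1}$, and then $F\bar e_2=-q^{-1}a_1\bar e_1$ and $F\bar e_3=-qa_2\bar e_2$. The word $e_1\ot\bar e_2\ot e_3\ot\bar e_2$ has trivial class, and on it
\[
\phi=(q^{-2}+1+q^2)(|a_1|^2-q^2|a_2|^2).
\]
So $|a_1|=q|a_2|$. A diagonal unitary then turns $F$ into a multiple of $F^{\mathrm{so}}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\GG\neq\Aut(M_3,\psi)$ be primitive. Proposition \ref{exists} gives a ladder, so Proposition \ref{systems} gives a system commuting with $\cP$. For $W=W_{0,n}$, let $\cP^0(W)$ be the algebra of class-preserving operators which commute with the system and its adjoints. Then $\cP(W)\subset\cP^0(W)$, and we prove equality. For even $N$ put
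\[
V_N=V_{0,N},\qquad c_N=\Tr(\rho|_{V_N^0})/d(V_N)\leq1,\qquad c=\limsup c_N.
\]
By Proposition \ref{strip}, $c>0$.

Let $A\in\cP^0(W)$ be a projection, and choose positive approximants $A_N$. The difference $A_N-1\ot A$ commutes with the system and its adjoints. By (H3), its restriction to $V_N^0\ot W$ attains its norm at bounded energy. So this restriction tends to $0$.

Consider the normalized left partial trace $B_N=d(V_N)^{-1}(\Tr(\rho^{-1}\,\cdot\,)\ot\mathrm{id})(A_N)\in\cP(W)$. Keeping only the contribution of $V_N^0$ and using (H2), we get $B_N\geq c_NA-o(1)$. The sum rule at $\tau$ gives $\tr B_N\to\Tr(\rho A)$. Passing to a subsequence, we obtain
\begin{equation}\label{index}
B\in\cP(W),\qquad B\geq cA,\qquad\tr B=\Tr(\rho A).
\end{equation}

Suppose that $V_N\neq V_N^0$. Then $V_N\ominus V_N^0$ contains a highest weight vector of a single class. Its energy is at least the least positive energy $\alpha$. Let $A$ project onto the module it generates. The operator $B$ in \eqref{index} is a scalar on $V_N$, and this scalar is at least $c$. With (H1) and (H2) we find
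\[
c\,d(V_N)\leq\Tr(\rho A)\leq\Lambda e^{-\alpha}\rho_\tau=(e^{-\alpha}+o(1))\,c_N\,d(V_N).
\]
This is impossible for large $N$. So eventually $V_N=V_N^0$, and $c=1$. Now \eqref{index} forces $B=A$ for every projection $A\in\cP^0(W)$. Hence $\cP(W)=\cP^0(W)$.

In case (C) the algebra $\cP^0(H)$ contains $\kb{e_2}{e_2}$, contrary to ergodicity. In case (A) the commutant of the system and its adjoints preserves contents, and in case (B) it preserves weights. By the last sentence of Proposition \ref{systems} it preserves classes in both cases, so it equals $\cP^0(W)$. By Frobenius reciprocity, $\GG$ has the same intertwiners as $\PSU_{q,z}(3)$ or $\SO_q(3)$.\qed

\section{General ergodic actions on $M_3$}

\begin{proof}[Proof of Corollary \ref{maximal}]
A quantum subgroup containing a primitive one is primitive. So we only have to exclude proper inclusions between conjugates of $\SO_q(3)$ and of the $\PSU_{q,z}(3)$. Dimensions of intertwiner spaces exclude all of them except an inclusion of a conjugate of $\SO_q(3)$ in $\PSU_{q,z}(3)$. In that case the top component $V_{0,3}$ of $\PSU_{q,z}(3)$ would contain $F^{\mathrm{so}}\tau$, since it is stable under diagonal unitaries. Its part of content $\epsilon_1+\epsilon_2-\epsilon_3$ is spanned by
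\[
F^{12}_z\tau=e_2\ot\bar e_3\ot e_1+q\bar z\,e_1\ot\bar e_3\ot e_2.
\]
In $F^{\mathrm{so}}\tau$ the ratio of these two coefficients is $q^4$ instead of $q\bar z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal D$ be an invariant unital $*$-subalgebra other than $\CC1$ and $M_3$. The projection onto $\mathcal D$ commutes with $\rho$, so $\mathcal D$ is stable under conjugation by $\rho^{it}$. This connected group fixes the centre of $\mathcal D$, which therefore consists of diagonal matrices.

Let $m$ be the multiplication of $\mathcal D$, and take adjoints with respect to $\psi$. On a block where $\psi|_{\mathcal D}$ has eigenvalues $\mu_i$, the intertwiner $mm^*$ is the scalar $\sum\mu_i^{-1}$. The element $mm^*(1)$ is fixed, so by ergodicity this scalar is the same on all blocks. For $\mathcal D\cong\CC^3$ this is impossible. For $\mathcal D\cong\CC^2$ it gives $\lambda_1=\lambda_2+\lambda_3$. For $\mathcal D\cong M_2\oplus\CC$ it gives $\lambda_3^{-1}=\lambda_1^{-1}+\lambda_2^{-1}$. Hence \eqref{curves} implies primitivity.

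If also $\lambda_1\lambda_3\neq\lambda_2^2$, then $\psi$ is not conjugate to any $\psi_q$. By Theorem \ref{main}, the subgroup determined by the action is all of $\Aut(M_3,\psi)$.
\end{proof}

\begin{rem}
Let $\GG\subset\Aut(M_3,\psi)$ be ergodic, where $\psi$ has distinct eigenvalues. If $\cP(H\ot\bar H\ot H)$ is the Temperley--Lieb algebra, then $M_3$ has only two irreducible summands and $\GG$ is primitive. This algebra has dimension $5$, against $6$ for $\PSU_{q,z}(3)$ and $15$ for $\SO_q(3)$. So $\GG=\Aut(M_3,\psi)$. In the language of \cite{jones}, a $3$-supertransitive planar algebra arising from such an action is Temperley--Lieb.
\end{rem}

\end{document}
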